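\documentclass[leqno,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\tD}{\widetilde{\mathfrak{D}}}
\newcommand{\tDelta}{\widetilde{\Delta}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dv}{div}

\title{A direct proof of Langlois' normalization theorem\\ for torus actions of complexity one}
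\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract}
Langlois computed the normalization of a multigraded affine algebra of complexity one from its homogeneous generators. We give a short proof of his theorem, including the properness and uniqueness of the polyhedral divisor, using Farkas' lemma and the valuative criterion for integrality. The Altmann--Hausen theorem is not needed. We then deduce his description of integrally closed homogeneous ideals and his normality criterion.
\par}

\section*{\centerline{Introduction}}

This note concerns integral closure in affine algebras with a torus action whose general orbits have codimension one.

The model to keep in mind is an algebra generated by Laurent monomials $\chi^{m_1},\dots,\chi^{m_r}$ whose exponents generate a lattice $M$. If $m\in M$ lies in the cone spanned by the $m_i$, then some power of $\chi^m$ is a product of generators, so $\chi^m$ is integral. This is the main step in the classical computation of the normalization \cite{Ho}.

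In complexity one, the generators have coefficients in the function field of a curve, and the cone is replaced by a polyhedral divisor $\D$ with its algebra of sections $A[C,\D]$ (see \ref{divisors}). The following result is due to Langlois \cite[Theorem 2.4]{La}. Parabolic and hyperbolic surfaces had been treated by Flenner and Zaidenberg \cite[3.9, 4.6]{FZ}.

\begin{theorem*}
Let $C$ be a smooth curve, and suppose that
\[
A=\kk[C][f_1\chi^{m_1},\dots,f_r\chi^{m_r}]\subset\kk(C)[M],\qquad f_i\in\kk(C)^\star,
\]
has the same fraction field as $\kk(C)[M]$. Then the dual $\sigma$ of the cone spanned by the $m_i$ is strongly convex, and
\[
\D=\sum_{z\in C}\Delta_z\cdot z,\qquad
\Delta_z=\{v\mid \pair{m_i}{v}\ge-\nu_z(f_i)\text{ for }i=1,\dots,r\},
\]
is the unique proper $\sigma$-polyhedral divisor for which $A[C,\D]$ is the normalization of $A$.
\end{theorem*}

Here $\nu_z$ is the order of vanishing at $z$. In the setting of \cite{La}, the degree zero part of $A$ is $\kk[C]$, and then no $\Delta_z$ is empty. Otherwise one must delete from $C$ the points with empty coefficient. Theorem \ref{main} covers both situations.

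The proof in \cite{La} starts from the structure theorem of Altmann--Hausen and Timashev \cite{AH,Ti}, which says that the normalization comes from some proper polyhedral divisor. It then identifies this divisor by Riemann--Roch and \cite[Lemma 9.1]{AH}. The later treatment over arbitrary fields \cite{La2} proves the structure theorem separately for affine and projective curves. In the affine case it uses the Dolgachev--Pinkham--Demazure presentation on each ray of the weight cone and a computation with Hilbert bases.

We argue directly, as in the monomial case. Let $x\in A[C,\D]$ be homogeneous. By Farkas' lemma, for each $z\in C$ some power of $x$ is a product of generators times a function regular at $z$. Every valuation ring containing $A$ contains the local ring of some point $z$, so it contains $x$. Hence $x$ is integral over $A$. Products of generators also supply the sections that make $\D$ proper. The argument uses no structure theorem and no Riemann--Roch, and it does not require knowing beforehand that the normalization is graded or finitely generated.

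The ingredients are old. The cone that we attach to a point of $C$ appears in the theory of toric schemes over a discrete valuation ring \cite[Chapter IV]{KKMS} and, dually, in Timashev's hypercones of invariant valuations \cite[\S 16]{Ti2}. The proof by valuations that $A[C,\D]$ is normal is that of \cite[2.7]{De} and \cite[Theorem 2.5]{La2}. The simplification consists in proving the opposite inclusion by testing against all valuation rings, which removes the need for any gluing over $C$.

Section 1 fixes notation and Section 2 proves the theorem. The last two sections are applications. Section 3 recovers the description of integrally closed homogeneous ideals \cite[Theorems 4.2 and 4.6]{La}, and Section 4 the normality criterion \cite[Corollary 5.5]{La}.

The ground field $\kk$ is algebraically closed, of any characteristic. Curves are smooth and irreducible, hence affine or projective, and points are closed.

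\section{Polyhedral divisors and valuations}

\begin{para}
Let $M$ and $N$ be dual lattices of rank $n$, with associated rational vector spaces $M_\Q$ and $N_\Q$. Let $C$ be a curve with function field $K$ and local rings $\OO_z$, and put $\kk[C]=H^0(C,\OO_C)$. We write $K[M]=\bigoplus_{m\in M}K\chi^m$ for the Laurent polynomial ring and $F$ for its fraction field. A \emph{homogeneous element} of degree $m$ is an element $f\chi^m$ with $f\in K^\star$.
\end{para}

\begin{para}\label{divisors}
We recall the definitions of \cite{AH}. Let $\sigma\subset N_\Q$ be a strongly convex polyhedral cone, and put $\sigma^\vee_M=\sigma^\vee\cap M$. A \emph{$\sigma$-polyhedron} is a nonempty polyhedron with recession cone $\sigma$. A \emph{$\sigma$-polyhedral divisor} is a formal sum $\D=\sum_{z\in C}\Delta_z\cdot z$ whose coefficients are $\sigma$-polyhedra, almost all equal to $\sigma$. For $m\in\sigma^\vee_M$ set
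\[
h_z(m)=\min_{v\in\Delta_z}\pair mv,\qquad \D(m)=\sum_{z\in C}h_z(m)\cdot z .
\]
The function $h_z$ determines $\Delta_z$, and $\D(m+m')\ge\D(m)+\D(m')$. Put
\[
A[C,\D]=\bigoplus_{m\in\sigma^\vee_M}H^0\bigl(C,\OO_C(\lfloor\D(m)\rfloor)\bigr)\chi^m .
\]
One calls $\D$ \emph{proper} if $\D(m)$ is semiample for all $m\in\sigma^\vee_M$, and big when $m$ is interior to $\sigma^\vee$.

A $\Q$-divisor $E$ is semiample exactly when, for each $z$, there are $d\ge1$ and $g\in K^\star$ such that $\dv g+dE$ is effective with coefficient zero at $z$. (By quasi-compactness finitely many $g$ suffice, and taking powers gives a common $d$ with $dE$ integral.) Bigness means $\deg E>0$ if $C$ is projective, and is automatic if $C$ is affine.
\end{para}

\begin{para}\label{gauss}
For $z\in C$ and $v\in N_\Q$, the formula
\[
\nu_{z,v}\Bigl(\sum_m f_m\chi^m\Bigr)=\min_m\bigl(\nu_z(f_m)+\pair mv\bigr)
\]
defines the usual Gauss valuation of $F$ with weights $v$. For $x=f\chi^m$, the inequality $\nu_{z,v}(x)\ge0$ holds for all $v\in\Delta_z$ if and only if $m\in\sigma^\vee$ and $\nu_z(f)+h_z(m)\ge0$. So, whether or not $\D$ is proper,
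\begin{equation}\label{val}
A[C,\D]=\{x\in K[M]\mid \nu_{z,v}(x)\ge0\text{ for all }z\in C,\ v\in\Delta_z\}.
\end{equation}
As $K[M]$ is factorial, this shows that $A[C,\D]$ is integrally closed in $F$.
\end{para}

\begin{para}
We shall use three textbook facts.
\begin{enumerate}
\item[(F)] \emph{Farkas' lemma.} A vector lies in a finitely generated rational cone if every linear form that is nonnegative on the cone is nonnegative on the vector \cite[Chapter 7]{Sc}.
\item[(V)] The integral closure of a subring in a field is the intersection of the valuation rings of the field that contain it \cite[Corollary 5.22]{AM}.
\item[(C)] A valuation ring of $K$ containing $\kk[C]$ contains $\OO_z$ for some $z\in C$.
\end{enumerate}
For projective $C$, fact (C) is the valuative criterion of properness \cite[II.4.7]{Ha}. For affine $C$, take any maximal ideal of $\kk[C]$ containing the contraction of the maximal ideal of the valuation ring.
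\end{para}

\section{Normalization of multigraded algebras}

\begin{notation}
Let $a=(a_1,\dots,a_r)$, with $a_i=f_i\chi^{m_i}$, be homogeneous elements such that $A=\kk[C][a_1,\dots,a_r]$ has fraction field $F$. Let $\bar A$ be the normalization of $A$. A \emph{monomial} will mean a product $a_1^{\alpha_1}\cdots a_r^{\alpha_r}$ with integers $\alpha_i\ge0$. Set
\[
\sigma=\{v\in N_\Q\mid\pair{m_i}v\ge0\text{ for all }i\},\qquad
\Delta_z=\{v\in N_\Q\mid\nu_{z,v}(a_i)\ge0\text{ for all }i\}.
\]
Since $F=K(\chi^{m_1},\dots,\chi^{m_r})$ has transcendence degree $n$ over $K$, the $m_i$ span $M_\Q$. Thus $\sigma$ is strongly convex. Each $\Delta_z$ is empty or a $\sigma$-polyhedron, and $\Delta_z=\sigma$ away from the zeros and poles of the $f_i$. Hence $U=\{z\in C\mid\Delta_z\ne\emptyset\}$ is a dense open subset of $C$, and
\[
\D[a]=\sum_{z\in U}\Delta_z\cdot z
\]
is a $\sigma$-polyhedral divisor on $U$.
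\end{notation}

\begin{lemma}\label{farkas}
Let $z\in C$, $m\in\sigma^\vee_M$ and $c\in\Q$ satisfy $\pair mv+c\ge0$ for all $v\in\Delta_z$. Then for some integer $d\ge1$ there is a monomial $g\chi^{dm}$ with $\nu_z(g)\le dc$.
\end{lemma}

\begin{proof}
Consider the cone in $M_\Q\times\Q$ spanned by $(0,1)$ and the vectors $(m_i,\nu_z(f_i))$. If a linear form $(v,s)$ is nonnegative on it, then either $s=0$ and $v\in\sigma$, or $s>0$ and $v/s\in\Delta_z$. In both cases the form is nonnegative on $(m,c)$. By (F), there are integers $d\ge1$ and $\alpha_i\ge0$ with
\[
d\,(m,c)=\alpha_0\,(0,1)+\sum_{i=1}^r\alpha_i\,(m_i,\nu_z(f_i)).
\]
Take $g\chi^{dm}=a_1^{\alpha_1}\cdots a_r^{\alpha_r}$.
\end{proof}

\begin{theorem}\label{main}
The divisor $\D=\D[a]$ is the unique proper $\sigma$-polyhedral divisor on $U$ such that $\bar A=A[U,\D]$. Moreover, $U=C$ if and only if the degree zero part $A_0$ equals $\kk[C]$.
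\end{theorem}

\begin{proof}
\emph{Normalization.} By \ref{gauss}, the ring $A[U,\D]$ contains $A$ and is integrally closed in $F$, so it contains $\bar A$. Conversely, let $x=f\chi^m\in A[U,\D]$, and let $V$ be a valuation ring of $F$ containing $A$. By (C) applied to $V\cap K$, we have $\OO_z\subset V$ for some $z\in C$. Apply Lemma \ref{farkas} with $c=\nu_z(f)$; its inequality holds by \eqref{val} if $z\in U$, and vacuously otherwise. We get a monomial $u=g\chi^{dm}$ with $f^d/g\in\OO_z$. Then
\[
x^d=(f^d/g)\,u\in V,
\]
so $x\in V$. By (V), $x\in\bar A$.

\emph{Semiampleness.} Let $m\in\sigma^\vee_M$ and $z\in U$. Lemma \ref{farkas} with $c=-h_z(m)$ gives a monomial $g\chi^{dm}$ with $\nu_z(g)+dh_z(m)\le0$. As this monomial lies in $A[U,\D]$, the divisor $\dv g+d\,\D(m)$ is effective on $U$. Its coefficient at $z$ is therefore zero.

\emph{Bigness.} We may assume that $U$ is projective. Take a nonconstant $\varphi\in K$. Since $\varphi\in\Frac A$, there is a nonzero $y\in A$ with $\varphi y\in A$. Passing to a homogeneous component, we may take $y=g\chi^{m'}$. The divisors $\dv g+\D(m')$ and $\dv(\varphi g)+\D(m')$ are effective and distinct, so $\deg\D(m')>0$. If $m$ is interior to $\sigma^\vee$, then $dm-m'\in\sigma^\vee$ for large $d$. Semiample divisors have nonnegative degree, so
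\[
d\deg\D(m)\ge\deg\D(m')+\deg\D(dm-m')>0 .
\]

\emph{Uniqueness.} If $\D'$ is any proper $\sigma$-polyhedral divisor on $U$, its functions $h'_z$ satisfy
\[
-h'_z(m)=\min\{\nu_z(g)/d\mid d\ge1,\ g\in K^\star,\ g\chi^{dm}\in A[U,\D']\}.
\]
Indeed, the left side is a lower bound by the definition of $A[U,\D']$, and it is attained by semiampleness. So the algebra determines $\D'$.

Finally, if $U=C$ then $\kk[C]\subset A_0\subset A[C,\D]_0=\kk[C]$. If some $\Delta_z$ is empty, Lemma \ref{farkas} with $(m,c)=(0,-1)$ gives an element of $A_0$ with a pole at $z$.
\end{proof}

\begin{remark}
Empty coefficients can occur. For $C=\operatorname{Spec}\kk[x]$ and $a=(x^{-1}\chi,\chi^{-1})$, the coefficient at the origin is defined by $1\le v\le0$, and $A_0=\kk[x,x^{-1}]$.
\end{remark}

The theorem of the introduction is now proved. For the applications we also need the following case of \cite[Theorem 3.1]{AH}, which can itself be deduced from Theorem \ref{main}.

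\begin{corollary}\label{fg}
Let $\D$ be a proper $\sigma$-polyhedral divisor on $C$. Then $B=A[C,\D]$ is a normal finitely generated $\kk$-algebra with fraction field $F$, and $B=\kk[C][a]$ for a finite homogeneous family $a$ with $\D[a]=\D$.
\end{corollary}

\begin{proof}
Fix a lattice point $m$ interior to $\sigma^\vee$. For any $m'\in M$, the divisor $\lfloor\D(m'+dm)\rfloor$ is very ample for large $d$. This is automatic for affine $C$; for projective $C$, its degree tends to infinity by superadditivity and bigness. Quotients of elements of $B$ of degree $dm$ therefore generate $K$. Dividing an element of degree $m'+dm$ by one of degree $dm$ then gives $\chi^{m'}\in\Frac B$. Hence $\Frac B=F$.

Choose a finite set $G\subset\sigma^\vee_M$ spanning the cone $\sigma^\vee$, such that every $\Delta_z$ is defined by the inequalities $\pair mv\ge h_z(m)$ for $m\in G$. For each $m\in G$, semiampleness gives finitely many $g\chi^{dm}\in B$ such that at each $z$ one of them has $\nu_z(g)=-dh_z(m)$. The family $a$ of all these elements defines the cone $\sigma$ and the polyhedra $\Delta_z$. By \eqref{val}, this remains true when we add homogeneous elements of $B$ to $a$.

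Add finitely many so that $\Frac\kk[C][a]=F$. By Theorem \ref{main}, $B$ is the normalization of the affine domain $\kk[C][a]$, hence is finite over it. Adding finitely many more gives $B=\kk[C][a]$.
\end{proof}

\section{Integrally closed homogeneous ideals}

From now on, $\D=\sum\Delta_z\cdot z$ is a proper $\sigma$-polyhedral divisor on $C$, and $A=A[C,\D]=\kk[C][a]$ with $a$ as in Corollary \ref{fg}. Homogeneous ideals are understood to be nonzero. As in \cite{La}, we pass through the Rees algebra. Since $A$ is normal, the normalization of $A[It]$ is $\bigoplus_{e\ge0}\overline{I^e}\,t^e$, where the bar denotes the integral closure of an ideal \cite[\S5.2]{HS}.

\begin{notation}
Let $P\subset\sigma^\vee$ be the sum of a polytope and $\sigma^\vee$. The cone spanned by $\sigma^\vee\times\{0\}$ and $P\times\{1\}$ has slice $eP$ at height $e\ge0$, with the convention $0P=\sigma^\vee$. Its dual $\sigma_P\subset N_\Q\times\Q$ is strongly convex and determines $P$. For a $\sigma_P$-polyhedral divisor $\tD=\sum\tDelta_z\cdot z$ and an integer $e\ge0$, put
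\[
I_e(\tD)=\bigoplus_{m\in eP\cap M}H^0\bigl(C,\OO_C(\lfloor\tD(m,e)\rfloor)\bigr)\chi^m .
\]
With $t=\chi^{(0,1)}$ we have $A[C,\tD]=\bigoplus_e I_e(\tD)t^e$, and \eqref{val} reads
\begin{equation}\label{piece}
I_e(\tD)=\{x\in K[M]\mid\nu_{z,v}(x)+ep\ge0\text{ for all }z\in C,\ (v,p)\in\tDelta_z\}.
\end{equation}

For an ideal $I\subset A$ with homogeneous generators $b_j=g_j\chi^{w_j}$, $1\le j\le s$, put $P_I=\Conv(w_1,\dots,w_s)+\sigma^\vee$ and $\tD_I=\sum\tDelta_z(I)\cdot z$, where
\[
\tDelta_z(I)=\{(v,p)\in\Delta_z\times\Q\mid\nu_{z,v}(b_j)+p\ge0\text{ for all }j\}.
\]
This is a $\sigma_{P_I}$-polyhedron. For $v\in\Delta_z$ the valuation $\nu_{z,v}$ is nonnegative on $A$, so
\begin{equation}\label{intrinsic}
\tDelta_z(I)=\{(v,p)\in\Delta_z\times\Q\mid\nu_{z,v}(x)+p\ge0\text{ for all }x\in I\}.
\end{equation}
Thus $\tD_I$, and with it $P_I$, does not depend on the generators.
\end{notation}

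\begin{theorem}[{\cite[Theorem 4.2]{La}}]\label{rees}
The divisor $\tD_I$ is proper, and $A[C,\tD_I]$ is the normalization of $A[It]$. In particular $\overline{I^e}=I_e(\tD_I)$ for all $e\ge0$.
\end{theorem}

\begin{proof}
The family $(a_1,\dots,a_r,b_1t,\dots,b_st)$ generates $A[It]$ over $\kk[C]$, and the fraction field is $F(t)$. The polyhedral divisor of this family is $\tD_I$, so Theorem \ref{main} applies with the lattice $M\times\Z$.
\end{proof}

Call a pair $(P,\tD)$ \emph{admissible} if it satisfies the following conditions, taken from \cite[\S4]{La}.
\begin{enumerate}
\item[(i)] $P=\Conv(W)+\sigma^\vee$ for a finite nonempty set $W$ of degrees of homogeneous elements of $A$.
\item[(ii)] $\tD=\sum\tDelta_z\cdot z$ is a $\sigma_P$-polyhedral divisor on $C$.
\item[(iii)] The image of $\tDelta_z$ under $(v,p)\mapsto v$ is $\Delta_z$, and $p\le0$ at each vertex of $\tDelta_z$.
\item[(iv)] Each $\tDelta_z$ is defined in $\Delta_z\times\Q$ by finitely many inequalities $\pair mv+p\ge c$, where $c\in\Z$, $m\in P\cap M$, and $\OO_C(\lfloor\tD(m,1)\rfloor)$ is generated at $z$ by its global sections.
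\end{enumerate}

\begin{theorem}[{\cite[Theorem 4.6]{La}}]
The maps $I\mapsto(P_I,\tD_I)$ and $(P,\tD)\mapsto I_1(\tD)$ are inverse bijections between integrally closed homogeneous ideals of $A$ and admissible pairs. If $I$ corresponds to $(P,\tD)$, then $A[C,\tD]$ is the normalization of $A[It]$.
\end{theorem}

\begin{proof}
Let $I$ be homogeneous and integrally closed. Then $I_1(\tD_I)=I$ by Theorem \ref{rees}, and (i), (ii) hold by construction. The polyhedron $\tDelta_z(I)$ is the epigraph over $\Delta_z$ of the nonpositive function $v\mapsto\max_j(-\nu_{z,v}(b_j))$. Its vertices lie on the graph, which gives (iii). To define this epigraph, it suffices to keep the indices $j$ that realize the maximum somewhere on $\Delta_z$. For such $j$, the coefficient of $\tD_I(w_j,1)$ at $z$ is $-\nu_z(g_j)$, so the global section $g_j$ generates the stalk at $z$. This gives (iv).

Conversely, let $(P,\tD)$ be admissible and put $I=I_1(\tD)$. By (iii), the fibre of $\tDelta_z$ over a vertex $v$ of $\Delta_z$ is a nonempty face, so it contains a vertex $(v,p)$, and $p\le0$. A homogeneous $x\in I$ therefore satisfies $\nu_{z,v}(x)\ge0$ at every vertex of every $\Delta_z$. Its degree lies in $P\subset\sigma^\vee$, so $x\in A$. Now \eqref{piece} presents $I$ as the intersection of the ideals
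\[
\{x\in A\mid\nu_{z,v}(x)\ge-p\},\qquad z\in C,\ (v,p)\in\tDelta_z .
\]
Each of these is integrally closed: if $\nu_{z,v}(x)<-p$, the leading term of an equation of integral dependence for $x$ would be its only term of least valuation. Hence $I$ is an integrally closed ideal.

Consider one of the inequalities $\pair mv+p\ge c$ in (iv) at $z$. Since $c$ is an integer, the coefficient of $\lfloor\tD(m,1)\rfloor$ at $z$ is at least $c$. A global section $f$ generating the stalk thus gives $x=f\chi^m\in I$ with $\nu_z(f)\le-c$. There is at least one such inequality, because $\tDelta_z$ contains no line, so $I\ne0$. Moreover, $\nu_{z,v}(x)+p\ge0$ implies $\pair mv+p\ge c$. By \eqref{intrinsic} we get $\tDelta_z(I)\subset\tDelta_z$. The opposite inclusion follows from \eqref{piece} and \eqref{intrinsic}. Thus $\tD_I=\tD$, and comparing recession cones gives $P_I=P$. The last assertion is Theorem \ref{rees}.
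\end{proof}

\begin{remark}
If $C$ is affine, every element of $\sigma^\vee_M$ occurs as a degree and the generation condition in (iv) is automatic. This gives \cite[Corollary 4.7]{La}.
\end{remark}

\section{Normal homogeneous ideals}

An ideal is \emph{normal} if all its powers are integrally closed. Reid, Roberts and Vitulli showed that for a monomial ideal in $n+1$ variables it suffices to test the first $n$ powers \cite[Proposition 3.1]{RRV}. Lemma \ref{farkas} lets us run the Carath\'eodory argument behind their result at each point of $C$.

\begin{theorem}\label{powers}
Suppose that $C$ is affine, and let $I\subset A$ be a homogeneous ideal. Then $\overline{I^e}=I\cdot\overline{I^{e-1}}$ for all $e\ge n+1$.
\end{theorem}

\begin{proof}
The inclusion $\supset$ follows from \eqref{piece} and Theorem \ref{rees}. Let $x=f\chi^m\in\overline{I^e}$ and $z\in C$. Lemma \ref{farkas}, applied to the generators of $A[It]$, gives rational numbers $\alpha_i,\beta_j\ge0$ with
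\[
\sum\alpha_im_i+\sum\beta_jw_j=m,\qquad\sum\beta_j=e,\qquad
\sum\alpha_i\nu_z(f_i)+\sum\beta_j\nu_z(g_j)\le\nu_z(f).
\]
On the nonnegative solutions of these $n+1$ scalar equations, the left side of the inequality is bounded below by $-\pair mv$ for any $v\in\Delta_z$. It therefore attains its minimum at a vertex, where at most $n+1$ unknowns are nonzero. Choose such a solution. As $e\ge n+1$, some $\beta_l$ is at least $1$. For $(v,p)\in\tDelta_z(I)$ we obtain
\[
\nu_{z,v}(x)+ep\ \ge\ \sum\alpha_i\nu_{z,v}(a_i)+\sum\beta_j\bigl(\nu_{z,v}(b_j)+p\bigr)\ \ge\ \nu_{z,v}(b_l)+p .
\]
So $x/b_l$ satisfies at $z$ the conditions \eqref{piece} for membership in $\overline{I^{e-1}}$. In other words, $m-w_l\in(e-1)P_I$, and $f/g_l$ is a section of $\OO_C(\lfloor\tD_I(m-w_l,e-1)\rfloor)$ near $z$. Since $C$ is affine, there is $\varphi\in\kk[C]$ with $\varphi(z)\ne0$ and $\varphi x/b_l\in\overline{I^{e-1}}$. The ideal $\{\varphi\in\kk[C]\mid\varphi x\in I\cdot\overline{I^{e-1}}\}$ thus has no zero on $C$, so it contains $1$.
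\end{proof}

\begin{corollary}
Suppose that $C$ is affine and $n\ge1$. A homogeneous ideal $I\subset A$ is normal if and only if $I,I^2,\dots,I^n$ are integrally closed.
\end{corollary}

\begin{proof}
Use Theorem \ref{powers} and induction on the exponent.
\end{proof}

Taking $C=\operatorname{Spec}\kk[x_0]$ and $\Delta_z=\sigma=\Q^n_{\ge0}$ for all $z$ gives $A=\kk[x_0,\dots,x_n]$, graded by the exponents of $x_1,\dots,x_n$. This case is \cite[Corollary 5.5]{La}.

\begin{thebibliography}{KKMS}
\small
\bibitem[AH]{AH} K. Altmann, J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006), 557--607.
\bibitem[AM]{AM} M. F. Atiyah, I. G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.
\bibitem[De]{De} M. Demazure, \emph{Anneaux gradu\'es normaux}, in Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, 1988, 35--68.
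\bibitem[FZ]{FZ} H. Flenner, M. Zaidenberg, \emph{Normal affine surfaces with $\mathbb{C}^*$-actions}, Osaka J. Math. 40 (2003), 981--1009.
\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem[Ho]{Ho} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972), 318--337.
\bibitem[HS]{HS} C. Huneke, I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[La]{La} K. Langlois, \emph{Cl\^oture int\'egrale et op\'erations de tores alg\'ebriques de complexit\'e un dans les vari\'et\'es affines}, Transform. Groups 18 (2013); arXiv:1202.1261.
\bibitem[La2]{La2} K. Langlois, \emph{Polyhedral divisors and torus actions of complexity one over arbitrary fields}, J. Pure Appl. Algebra 219 (2015); arXiv:1207.0208.
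\bibitem[RRV]{RRV} L. Reid, L. G. Roberts, M. A. Vitulli, \emph{Some results on normal homogeneous ideals}, Comm. Algebra 31 (2003); arXiv:math/0209285.
\bibitem[Sc]{Sc} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.
\bibitem[Ti]{Ti} D. A. Timashev, \emph{Torus actions of complexity one}, in Toric Topology, Contemp. Math. 460 (2008), 349--364.
\bibitem[Ti2]{Ti2} D. A. Timashev, \emph{Homogeneous Spaces and Equivariant Embeddings}, Springer, 2011; arXiv:math/0602228.
\end{thebibliography}

\end{document}
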